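\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dv}{div}

\title{The pointwise asymptotic mean value property for $p$-harmonic functions fails for every $p>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $d\geq3$ and every $2<p<\infty$ we construct a $p$-harmonic function in a ball of $\R^d$ that violates the asymptotic mean value property at a point. Such examples were known for $p$ near $2$ and, with computer assistance, on some bounded ranges of $p$. Our proof perturbs a planar solution in a third variable and uses no numerical computation. The threshold $p=2$ is sharp: for $p<2$ close to $2$ we prove that $p$-harmonic functions are of class $C^{2,\alpha}$ in every dimension and have the mean value property at every point. Both results extend to the variational mean.
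\end{abstract}

\tableofcontents

\section{Introduction}

A continuous function is harmonic exactly when its value at the center of each ball equals its average over that ball. There is a nonlinear version of this fact for $p$-harmonic functions, the continuous weak solutions of $\dv(|\nabla u|^{p-2}\nabla u)=0$ in an open subset of $\R^d$, where $1<p<\infty$. It involves the operator
\begin{equation}\label{eq:M}
\M_\eps u(x)=\frac{p-2}{p+d}\cdot\frac12\Big(\max_{\overline B_\eps(x)}u+\min_{\overline B_\eps(x)}u\Big)+\frac{d+2}{p+d}\fint_{B_\eps(x)}u\,dy .
\end{equation}
Manfredi, Parviainen and Rossi \cite{MPR} proved that $u$ is $p$-harmonic if and only if
\begin{equation}\label{eq:amvp}
u(x)=\M_\eps u(x)+o(\eps^2)\quad\text{as }\eps\to0
\end{equation}
holds in the viscosity sense. Near a point where $\nabla u\neq0$, a $p$-harmonic function is smooth and solves
\[
\Delta_p^Nu:=\Delta u+(p-2)\Delta_\infty^Nu=0,\qquad \Delta_\infty^Nu:=\frac{\nabla u\cdot D^2u\,\nabla u}{|\nabla u|^2},
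\]
and a Taylor expansion gives \eqref{eq:amvp} in the ordinary pointwise sense. The question is whether this remains true at critical points.

In the plane it does, by work of Lindqvist and Manfredi \cite{LM} for a bounded range of $p$ and of Arroyo and Llorente \cite{AL} for all $1<p<\infty$. Recently Arroyo, Calder and Parviainen \cite{ACP} found the first counterexamples for finite $p$. Their main theorem covers $d\geq3$ and $2<p<2+\delta$, with an unspecified $\delta>0$. With computer assistance they also treat $p\in[2.0000001,100]$ for $3\leq d\leq10$, apart from the interval $(15.94257,15.94261)$ when $d=3$, and $p\in[2.0000001,76.5]$ for $d\geq10$. Their examples are homogeneous and built from axially symmetric profiles. In $\R^3$ the mean value defect of the profile changes sign in the excluded interval, and they point out that a different construction is needed there.

We settle the whole range $p>2$.

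\begin{theorem}\label{thm:main}
Let $d\geq3$ and $2<p<\infty$. There is a $p$-harmonic function $u$ in the unit ball of $\R^d$, with $u(0)=0$ and $\nabla u(0)=0$, such that
\[
\lim_{\eps\to0}\frac{\M_\eps u(0)-u(0)}{\eps^2}=\frac1{p+d}.
\]
The function depends on three variables only, and it is the same for all $d$.
\end{theorem}

Our example is local and its limit is finite, whereas the examples of \cite{ACP} are entire and give an infinite limit. Either behavior contradicts \eqref{eq:amvp}. Our second result shows that the condition $p>2$ cannot be relaxed to $p>2-\delta$.

\begin{theorem}\label{thm:below}
For each $d\geq3$ there are $\delta_d,c_d>0$ with the following property. If $2-\delta_d<p<2$, then every $p$-harmonic function in an open subset of $\R^d$ belongs to $C^{2,\alpha}_{loc}$ with $\alpha=c_d(2-p)$, and its Hessian vanishes at its critical points. In particular, it satisfies \eqref{eq:amvp} at every point.
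\end{theorem}

\begin{corollary}
Let $d\geq3$ and $2-\delta_d<p<\infty$. The expansion \eqref{eq:amvp} holds pointwise for all $p$-harmonic functions in dimension $d$ if and only if $p\leq2$.
\end{corollary}

We do not know whether Theorem \ref{thm:below} extends to $1<p\leq2-\delta_d$, and this case remains open. In the plane, $C^2$ regularity for $p<2$ is due to Iwaniec and Manfredi \cite{IM}. For $d\geq3$ it appears to be new. The closest results we know are the $W^{2,q}$ estimates of \cite{MRS} for $p$ near $2$, the gradient estimates of Lee and Lee \cite{LL} and Oh \cite{Oh} for $p$ slightly above $2$, and the homogeneous examples of Kauranen and Siltakoski \cite{KS}, which limit the regularity for $p$ slightly below $2$.

Theorem \ref{thm:main} is proved in Section \ref{sec:main} and Theorem \ref{thm:below} in Section \ref{sec:below}. In Section \ref{sec:var} we obtain the same conclusions for the variational mean of \cite{IMW}.

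\subsection{Ideas of the proofs}

We start from the planar homogeneous solution $U(x_1,x_2)$ of Krol' \cite{Kr} and Aronsson \cite{Ar} that reduces to $x_1^2-x_2^2$ when $p=2$. For $p>2$ its degree $\lambda$ is less than $2$. It changes sign under a quarter turn, so $\M_\eps U(0)=0$ and $U$ is not itself a counterexample. However, in $\R^3$ the equation linearized at $U$ has an explicit solution
\[
\Phi=x_3^2+h(x_1,x_2)
\]
of degree exactly $2$, which is invariant under the quarter turn. Since $2>\lambda$, this is a small perturbation of $U$ near the origin. We construct a $p$-harmonic function $u=U+a\Phi+o(|X|^2)$ with $a>0$, and find that
\[
\M_\eps u(0)=\frac{a\,\C}{p+d}\,\eps^2+o(\eps^2).
\]
The constant $\C$ does not depend on $d$. It is a rational function of $\lambda$, and it is positive for every $p>2$.

The difficulty is that $\nabla U$ vanishes on a whole line, along which the linearization is not justified. We linearize outside a thin tube around this line and control the inside of the tube by an energy estimate of Saint-Venant type \cite{To}. The resulting error is superlinear, so the approximation can be iterated over scales. The general plan of perturbing a singular solution along a Jacobi field comes from minimal surface theory; see \cite{CHS} and, for cylindrical cones, \cite{Si,Sz}.

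For Theorem \ref{thm:below} we follow the quadratic part of the solution from one scale to the next. This method goes back to \cite{ASW}, and it was applied to $p$-harmonic functions with $p>2$ in \cite{LL,Oh}. To first order in $p-2$, the size of the quadratic part is governed by an integral over the sphere. Those two papers need an upper bound for it. We need its positivity for every harmonic quadratic; for the axially symmetric one this is in \cite{ACP}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Throughout this section $p>2$ is fixed, and $C,c>0$ denote constants depending only on $p$. We freely use the comparison principle, the solvability of the Dirichlet problem, the interior $C^{1,\alpha}$ estimate and the smoothness away from critical points for $p$-harmonic functions \cite{Li}, as well as linear elliptic theory \cite{GT}.

We write points of $\R^3$ as $X=(x,z)$, with $x=re^{i\theta}\in\R^2$ and $z\in\R$. The \emph{axis} is $\{r=0\}$, and $Z_s=\{r<s,\ |z|<s\}$. A function is called \emph{even} if it is even in each coordinate.

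\subsection{The planar solution and the linearized operator}

Let $\gamma$ be the root in $(2,4)$ of $\gamma(\gamma-1)=(p-1)(4-\gamma)$, and set
\[
\lambda=\frac{\gamma}{\gamma-1}\in\Big(\frac43,2\Big),\qquad \mu=(p-2)(\lambda-1)>0 .
\]
We recall the hodograph description of $U$; compare \cite{IM,AL}. For $\xi=\rho e^{i\phi}$ let $U^*(\xi)=\rho^\gamma\cos2\phi$ and
\[
x=\nabla U^*(\xi)=\rho^{\gamma-1}e^{i\phi}(\gamma\cos2\phi-2i\sin2\phi).
\]
With $R=4+(\gamma^2-4)\cos^22\phi$, so that $4\leq R\leq\gamma^2<4\gamma$, we have
\begin{equation}\label{eq:hodo}
r^2=\rho^{2\gamma-2}R,\qquad \frac{d\theta}{d\phi}=1-\frac{4\gamma}{R}<0,\qquad \det D^2U^*=-(\gamma-1)\rho^{2\gamma-4}(4\gamma-R).
\end{equation}
The mean of $1/R$ in $\phi$ is $1/(2\gamma)$, so $\theta$ decreases by $2\pi$ when $\phi$ increases by $2\pi$. Thus $\xi\mapsto x$ is a diffeomorphism of the punctured plane, and we use $(\rho,\phi)$ as coordinates for $x$. The Legendre transform
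\[
U(x)=x\cdot\xi-U^*(\xi)=(\gamma-1)\rho^\gamma\cos2\phi
\]
is homogeneous of degree $\lambda$, smooth for $x\neq0$, and even, and $U(ix)=-U(x)$. Moreover $\nabla U=\xi$, so $|\nabla U|^{p-2}$ is comparable to $r^\mu$.

Suppose that $W$ is a smooth planar function with $\nabla W\neq0$ and $\det D^2W\neq0$, and let $W^*$ be its local Legendre transform. Inverting the Hessian gives
\begin{equation}\label{eq:legendre}
\Delta_p^NW=\frac{\H W^*}{\det D^2W^*},\qquad \H=\partial_\rho^2+(p-1)\big(\rho^{-1}\partial_\rho+\rho^{-2}\partial_\phi^2\big).
\end{equation}
Note that
\[
\rho^2\H(\rho^q\cos k\phi)=P_k(q)\rho^q\cos k\phi,\qquad P_k(q)=q^2+(p-2)q-(p-1)k^2 .
\]
Since $P_2(\gamma)=0$, we get $\Delta_p^NU=0$ for $x\neq0$. As $U\in C^1$, it is $p$-harmonic in the plane. We regard it as a $p$-harmonic function on $\R^3$ that does not depend on $z$.

Off the axis, let $\nu=\nabla U/|\nabla U|$. The linearization of $\Delta_p^N$ at $U$ is
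\[
Lf=\Delta f+(p-2)\,\nu\cdot D^2f\,\nu+\frac{2(p-2)}{|\nabla U|}\big(D^2U\nu-(\nu\cdot D^2U\nu)\nu\big)\cdot\nabla f .
\]
This operator is uniformly elliptic, and its coefficients are smooth and homogeneous. Hence the interior estimates hold in scale invariant form on the balls $B_{r/2}(X)$. We have $L=L_0+\partial_z^2$, where $L_0$ acts in $x$ alone. The Legendre transform of $U+tf$ is locally $U^*-tf+O(t^2)$, so \eqref{eq:hodo} and \eqref{eq:legendre} give
\begin{equation}\label{eq:L0}
L_0f=\frac{\rho^2\H f}{(\gamma-1)\rho^{2\gamma-2}(4\gamma-R)} .
\end{equation}
The following facts are verified in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:explicit}
We have $P_4(2\gamma-2)<0$. There are constants $A_0,A_1>0$ such that the functions
\[
g=-A_1-\frac{A_0}{R},\qquad h=r^2g
\]
satisfy $L_0h=-2$. Let $g_*$ be the value of $g$ where $R=\gamma^2$, and let $\bar g$ be the mean of $g$ with respect to $\theta$. Then
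\[
\C:=(p-2)g_*+1+2\bar g>0\qquad\text{and}\qquad \C_V:=1+\big(\lambda(p-2)+2\big)\bar g>0 .
\]
\end{lemma}

We set
\[
\Phi=z^2+h(x),\qquad \Gamma=\rho^{2-p}.
\]
Both functions are even and solve $Lf=0$. Since $\Gamma$ is comparable to $r^{-\mu}$, it blows up on the axis. By adding a small multiple of $\Gamma$ to a barrier, we may therefore ignore the axis when we apply the maximum principle to bounded functions.

\subsection{Jacobi fields}

A \emph{Jacobi field} in $Z_s$ is a bounded smooth solution of $L\psi=0$ in $Z_s$ minus the axis. Let $q_k^-<0\leq q_k^+$ be the roots of $P_k$. Then $q_0^+=0$ and $q_2^+=\gamma$, and Lemma \ref{lem:explicit} gives $q_4^+>2\gamma-2$. Fix $\sigma\in(0,1)$ with $(2+\sigma)(\gamma-1)<q_4^+$.

\begin{lemma}\label{lem:jacobi}
Let $\psi$ be an even Jacobi field in $Z_1$ with $|\psi|\leq1$. Then $\psi$ extends continuously to the axis in $Z_{1/2}$, and there are constants $|\beta_i|\leq C$ such that, in $Z_{1/2}$,
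\begin{align}
|\psi(x,z)-\psi(0,z_0)|&\leq C(r+|z-z_0|),\label{eq:lip}\\
|\psi-\beta_0-\beta_1U-\beta_2\Phi|&\leq C|X|^{2+\sigma}.\label{eq:expansion}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: Derivatives in $z$.} In this step we do not use evenness. The function $f(x,z)=\psi(x,z)-\psi(x,-z)$ is a Jacobi field that vanishes on $\{z=0\}$. On $\{r<\frac12,\ 0<z<\frac12\}$ the function $z-z^2-h(x)$ is a nonnegative solution, and it is at least $c$ where $r=\frac12$ or $z=\frac12$. The maximum principle and the oddness of $f$ give $|f|\leq C(|z|+r^2)$ in $Z_{1/2}$. For $r<\frac14$, the gradient estimate on $B_{r/2}((x,0))$ then yields $|\psi_z(x,0)|\leq C$.

We translate in $z$ and rescale this estimate, and use the usual interior estimates away from the axis. It follows that $\psi_z$ is bounded in every smaller cylinder, and so it is a Jacobi field there. Iterating, we obtain
\begin{equation}\label{eq:zder}
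|\partial_z^k\psi|\leq C\quad\text{in $Z_{3/4}$ minus the axis},\qquad k\leq4 .
\end{equation}

\emph{Step 2: A planar expansion.} Let $s\in\{0,\sigma\}$. Suppose that $f$ is smooth and even in $\{0<r<\frac34\}$, with $|f|\leq1$ and $|L_0f|\leq r^s$. We claim that
\begin{equation}\label{eq:planar}
|f-\beta_0-\beta_1U|\leq Cr^{2+s}\quad\text{for some }|\beta_0|,|\beta_1|\leq C .
\end{equation}
Put $t=\log\rho$, and fix $t_0$ such that $t\leq t_0$ implies $r<\frac34$. By evenness, $f=\sum f_k(t)\cos k\phi$, where $k$ runs over the even integers $k\geq0$. We have $|f_k|\leq2$, and \eqref{eq:L0} gives
\[
|P_k(\partial_t)f_k|\leq Ce^{\omega t}\quad\text{for }t\leq t_0,\qquad \omega=(2+s)(\gamma-1)\in(q_2^+,q_4^+).
\]
For $k\geq4$ we have $P_k(\omega)\leq-ck^2$. We apply the maximum principle, with an arbitrarily small multiple of $e^{q_k^-t}$ added to the barrier, and get
\[
|f_k(t)|\leq2e^{q_k^+(t-t_0)}+Ck^{-2}e^{\omega t}.
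\]
Since $q_k^+$ grows linearly in $k$, these terms sum to at most $Ce^{\omega t}$ for $t\leq t_0-1$. For $k=0,2$, variation of constants from $-\infty$ gives a particular solution of size $Ce^{\omega t}$. Its difference from $f_k$ is a bounded solution of the homogeneous equation, hence a bounded multiple of $e^{q_k^+t}$. As $e^{\omega t}$ is comparable to $r^{2+s}$, this proves \eqref{eq:planar} for $t\leq t_0-1$. Elsewhere it is trivial.

\emph{Step 3: Conclusion.} For each fixed $z$, the function $L_0\psi=-\psi_{zz}$ is bounded. So $\psi(x,z)=\beta_0(z)+O(r^\lambda)$ by \eqref{eq:planar}, and together with \eqref{eq:zder} this gives \eqref{eq:lip}. In the same way $\psi_{zz}(x,0)=2\beta_2+O(r^\lambda)$ for some $|\beta_2|\leq C$. Hence $L_0(\psi(\cdot,0)-\beta_2h)=O(r^\lambda)$, and \eqref{eq:planar} with $s=\sigma$ yields
\[
\psi(x,0)=\beta_0+\beta_1U+\beta_2h+O(r^{2+\sigma}).
\]
Finally, $\psi(x,z)=\psi(x,0)+\frac12z^2\psi_{zz}(x,0)+O(z^4)$ by evenness and \eqref{eq:zder}. This proves \eqref{eq:expansion}.
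\end{proof}

\subsection{Linearization across the axis}

We first show that in a long thin tube around the axis, $u-U$ is controlled by its values on the lateral boundary.

\begin{lemma}\label{lem:tube}
Let $u$ be $p$-harmonic in $Z_1$, and suppose that $v=u-U$ satisfies $|v|\leq1$. Let $0<s\leq l$ and $T=\{r\leq s,\ |z-z_0|\leq l\}\subset Z_{1/2}$. If $v\leq k$ on $T\cap\{r=s\}$, then
\[
v(x,z_0)\leq k+Ce^{-cl/s}\quad\text{for }r\leq s .
\]
The same statement holds for $-v$.
\end{lemma}

\begin{proof}
Let $f=(v-k)_+$ in $T$, extended by zero for $r>s$. By the interior gradient estimate, $f$ has Lipschitz constant $K\leq C$. For $V(\xi)=|\xi|^{p-2}\xi$ we have the standard inequalities
\begin{align*}
\big(V(\nabla u)-V(\nabla U)\big)\cdot\nabla v&\geq c\big(r^\mu|\nabla v|^2+|\nabla v|^p\big),\\
|V(\nabla u)-V(\nabla U)|&\leq C\big(r^\mu|\nabla v|+|\nabla v|^{p-1}\big).
\end{align*}
On each disk $\{r<s,\ z=\text{const}\}$ we also have
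\begin{equation}\label{eq:poincare}
\int r^\mu f^2\leq Cs^2\int r^\mu|\nabla f|^2,\qquad \int f^p\leq Cs^p\int|\nabla f|^p .
\end{equation}
These follow by integrating $\dv(r^\mu x)=(\mu+2)r^\mu$ against $f^2$ and $\dv x=2$ against $f^p$, and using H\"older's inequality. Let
\[
E(t)=\int_{|z-z_0|<t}\big(r^\mu|\nabla f|^2+|\nabla f|^p\big)\,dX,\qquad 0<t\leq l .
\]
Test the difference of the equations for $u$ and $U$ with $f$ times a cutoff in $z$, and let the cutoff tend to the indicator of $\{|z-z_0|<t\}$. By H\"older's inequality and \eqref{eq:poincare}, for almost every $t$,
\[
E(t)\leq C\int_{|z-z_0|=t}\big(r^\mu|\nabla f|+|\nabla f|^{p-1}\big)f\,dx\leq CsE'(t).
\]
Thus $E(l/2)\leq Ce^{-cl/s}$, and by \eqref{eq:poincare} the integral of $f^p$ over $\{|z-z_0|<l/2\}$ obeys the same bound. If $f(x,z_0)=m>0$, then $m\leq Ks$, and $f\geq m/2$ on the ball of radius $m/(2K)\leq l/2$ about $(x,z_0)$. Therefore $m^{p+3}\leq Ce^{-cl/s}$. The proof for $-v$ is identical.
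\end{proof}

\begin{proposition}\label{prop:lin}
There are $\delta,\eta_0>0$ with the following property. If $u$ is even and $p$-harmonic in $Z_1$ and $|u-U|\leq\eta\leq\eta_0$, then there is an even Jacobi field $\psi$ in $Z_{1/2}$ with $|\psi|\leq\eta$ and
\[
|u-U-\psi|\leq C\eta^{1+\delta}\quad\text{in }Z_{1/8}.
\]
\end{proposition}

\begin{proof}
Set $v=u-U$, $s_0=\eta^{1/8}$, $s_1=\eta^{1/16}$ and $l=\eta^{1/32}$.

\emph{Step 1: The equation for $v$ away from the axis.} Fix $X\in Z_{1/2}$ with $r\geq s_0$. Let $\tilde u(Y)=r^{-\lambda}u(X+rY)$ for $|Y|<\frac18$, and define $\tilde U$ and $\tilde v$ in the same way. The function $\tilde U$ has bounded derivatives and $|\nabla\tilde U|\geq c$, while $|\tilde v|\leq\eta r^{-\lambda}\leq\eta^{3/4}$.

By the $C^{1,\alpha}$ estimate and interpolation, $\nabla\tilde v$ is uniformly small on $B_{1/10}$ if $\eta_0$ is small. There $\tilde v$ solves a linear uniformly elliptic equation with uniformly H\"older coefficients. So Schauder's estimate gives $|\nabla\tilde v(0)|+|D^2\tilde v(0)|\leq C\eta r^{-\lambda}$. We expand the identity $\Delta_p^N(\tilde U+\tilde v)=0$ at $Y=0$ to first order in $\tilde v$ and scale back. This yields
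\begin{equation}\label{eq:Lv}
|Lv|\leq C\eta^2r^{-\lambda-2}\leq C\eta^{3/2}\quad\text{in }Z_{1/2}\cap\{r\geq s_0\}.
\end{equation}

\emph{Step 2: The Jacobi field.} For $0<s<s_0$, let $\psi_s$ solve $L\psi_s=0$ in $Z_{1/2}\cap\{r>s\}$ with boundary values $v$. It is even and $|\psi_s|\leq\eta$. On the boundary of $Z_{1/2}\cap\{r>s_0\}$, the difference $v-\psi_s$ vanishes except on $\{r=s_0\}$, where $|v-\psi_s|\leq2\eta$. Since $Lh=-2$, \eqref{eq:Lv} and the maximum principle give
\[
|v-\psi_s|\leq C\eta^{3/2}(C+h)+C\eta s_0^\mu\,\Gamma\quad\text{in }Z_{1/2}\cap\{r\geq s_0\}.
\]
Along a sequence $s\to0$, the functions $\psi_s$ converge locally off the axis to an even Jacobi field $\psi$ with $|\psi|\leq\eta$. Taking $\delta=\min\{\frac1{32},\frac\mu{16}\}$, we obtain
\begin{equation}\label{eq:outside}
|v-\psi|\leq C\eta^{1+\delta}\quad\text{in }Z_{1/2}\cap\{r\geq s_1\}.
\end{equation}

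\emph{Step 3: The tube.} Let $|z_0|<\frac18$ and $T=\{r\leq s_1,\ |z-z_0|\leq l\}$, so that $T\subset Z_{1/4}$. By \eqref{eq:lip}, rescaled to $Z_{1/2}$, we have $|\psi-\psi(0,z_0)|\leq C\eta l\leq C\eta^{1+\delta}$ in $T$. By \eqref{eq:outside}, $|v-\psi(0,z_0)|\leq C\eta^{1+\delta}$ on the lateral boundary of $T$. Lemma \ref{lem:tube} extends this bound to the disk $T\cap\{z=z_0\}$, with an additional error $C\exp(-c\eta^{-1/32})\leq C\eta^2$. Hence $|v-\psi|\leq C\eta^{1+\delta}$ on this disk.
\end{proof}

\subsection{Construction of the counterexample}

The next lemma provides the first step of an iteration.

\begin{lemma}\label{lem:start}
Given $\kappa>0$, for all sufficiently small $a>0$ there is an even $p$-harmonic function $u$ in $Z_1$ with $|u-U-a\Phi|\leq\kappa a$.
\end{lemma}

\begin{proof}
Let $u_\eta$ be the $p$-harmonic function in $Z_1$ with boundary values $U+\eta\Phi$. It is even, and $|u_\eta-U|\leq K\eta$ by comparison, where $K=\sup_{Z_1}|\Phi|$. The function $\Psi=K+h+\Gamma$ is positive in $Z_1$ and satisfies $L\Psi=-2$.

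Given $t>0$, choose $s>0$ such that $t\Psi\geq2K$ for $r\leq s$. For small $\eta$, the functions $U+\eta(\Phi\pm t\Psi)$ have no critical points in $\overline Z_1\cap\{r\geq s\}$, and there
\[
\Delta_p^N\big(U+\eta(\Phi\pm t\Psi)\big)=\mp2t\eta+O(\eta^2),
\]
with an implied constant depending on $t$. They are therefore a supersolution and a subsolution, and comparison gives $|u_\eta-U-\eta\Phi|\leq t\eta\Psi$. Since $t$ is arbitrary, $(u_\eta-U)/\eta\to\Phi$ as $\eta\to0$, uniformly outside every neighborhood of the axis.

By Proposition \ref{prop:lin} and \eqref{eq:lip}, the oscillation of $(u_\eta-U)/\eta$ on any disk $\{r\leq s,\ z=\text{const}\}$ in $Z_{1/8}$ is at most $C(s+\eta^\delta)$. So the convergence is uniform on all of $Z_{1/8}$. It remains to take $u(X)=8^\lambda u_\eta(X/8)$ with $a=8^{\lambda-2}\eta$.
\end{proof}

\begin{theorem}\label{thm:existence}
There are $a,\sigma'>0$ and a $p$-harmonic function $u$ in $Z_1$ such that
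\[
u=U+a\Phi+O(|X|^{2+\sigma'})\quad\text{as }X\to0 .
\]
\end{theorem}

\begin{proof}
Let $\sigma'=\min\{\sigma/2,\ \delta(2-\lambda)\}$.

\emph{Step 1: Improvement at one scale.} Suppose that $\tilde u$ is even and $p$-harmonic in $Z_1$, and that $|\tilde u-U-\tilde a\Phi|\leq\tilde e$, where $0<\tilde e\leq\tilde a$ and $\tilde a$ is small. Proposition \ref{prop:lin}, with $\eta=C\tilde a$, gives a Jacobi field $\psi$ with $|\tilde u-U-\psi|\leq C\tilde a^{1+\delta}$ in $Z_{1/8}$. Then $\psi-\tilde a\Phi$ is an even Jacobi field in $Z_{1/8}$, bounded by $\tilde e+C\tilde a^{1+\delta}$. By \eqref{eq:expansion} there are $|\beta_i|\leq C(\tilde e+\tilde a^{1+\delta})$ such that, for every $\tau\leq\frac1{16}$,
\[
|\tilde u-\beta_0-(1+\beta_1)U-(\tilde a+\beta_2)\Phi|\leq C_1\tau^{2+\sigma}\tilde e+C_1\tilde a^{1+\delta}\quad\text{in }Z_\tau .
\]
Fix $\tau$ with $C_1\tau^{\sigma/2}\leq\frac12$. If in addition
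\begin{equation}\label{eq:small}
C_1\tilde a^{1+\delta}\leq\tfrac12\tau^3\tilde e,
\end{equation}
then the right hand side above is at most $\tau^{2+\sigma'}\tilde e$, and $|\beta_i|\leq C\tilde e$.

\emph{Step 2: Iteration.} Take $u$ from Lemma \ref{lem:start}, with parameters $\kappa\leq\frac12$ and $a_0$ to be chosen. Set $e_j=\kappa a_0\tau^{j(2+\sigma')}$. We construct $m_j\in\R$, $n_j\in[\frac12,2]$ and $a_j\in[\frac12a_0,2a_0]$ such that
\begin{equation}\label{eq:induction}
|u-m_j-n_jU-a_j\Phi|\leq e_j\quad\text{in }Z_{\tau^j},
\end{equation}
starting from $m_0=0$ and $n_0=1$. Given \eqref{eq:induction}, put
\[
\tilde u(X)=\frac{u(\tau^jX)-m_j}{n_j\tau^{j\lambda}},\qquad \tilde a=\frac{a_j\tau^{j(2-\lambda)}}{n_j},\qquad \tilde e=\frac{e_j}{n_j\tau^{j\lambda}} .
\]
Then $\tilde a\leq4a_0$ and $\tilde e/\tilde a\leq2\kappa\leq1$. Since $\sigma'\leq\delta(2-\lambda)$, we also have $\tilde a^{1+\delta}/\tilde e\leq Ca_0^\delta/\kappa$. So Step 1 applies, including \eqref{eq:small}, if $a_0$ is small in terms of $\kappa$. Scaling back gives \eqref{eq:induction} for $j+1$, with
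\begin{equation}\label{eq:increments}
|m_{j+1}-m_j|+\tau^{j\lambda}|n_{j+1}-n_j|+\tau^{2j}|a_{j+1}-a_j|\leq Ce_j .
\end{equation}
The total variation of $(n_j)$ and of $(a_j)$ is thus at most $C\kappa a_0$. We choose first $\kappa$ and then $a_0$ small. The coefficients then stay in the required intervals, and the induction continues.

By \eqref{eq:increments} the three sequences converge to limits $m$, $n>0$ and $a_\infty>0$, and $|u-m-nU-a_\infty\Phi|\leq Ce_j$ in $Z_{\tau^j}$ for all $j$. The function $(u-m)/n$ has the required expansion, with $a=a_\infty/n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $u$ from Theorem \ref{thm:existence} and extend it to be independent of the other $d-3$ variables. It is $p$-harmonic in the unit ball $B_1$ of $\R^d$, with $u(0)=0$ and $\nabla u(0)=0$. We have
\begin{equation}\label{eq:blowup}
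\eps^{-\lambda}u(\eps\,\cdot)=U+\eps^{2-\lambda}F_\eps,\qquad F_\eps\to a\Phi\ \text{ uniformly on }\overline B_1 .
\end{equation}

On the circle $r=1$, put $y=\cos2\phi$. By \eqref{eq:hodo},
\begin{equation}\label{eq:circle}
U=(\gamma-1)\,y\,\big(4+(\gamma^2-4)y^2\big)^{-\lambda/2}.
\end{equation}
The derivative of this expression in $y$ has the sign of $4(\gamma-1)-(\gamma^2-4)y^2$, which is positive because $\gamma<4$. Hence $U$ attains its extrema over $\overline B_1$ exactly at the points where $r=1$ and $y=\pm1$. At all these points $z=0$ and $\Phi=g_*$.

Since $\eps^{2-\lambda}\to0$, the extremal points of $U+\eps^{2-\lambda}F_\eps$ approach those of $U$. Therefore
\[
\max_{\overline B_\eps}u=\eps^\lambda\max_{\overline B_1}U+ag_*\eps^2+o(\eps^2),\qquad \min_{\overline B_\eps}u=\eps^\lambda\min_{\overline B_1}U+ag_*\eps^2+o(\eps^2).
\]
Because $U(ix)=-U(x)$, the maximum and minimum of $U$ cancel, and $U$ has mean zero on $B_1$. The means of $z^2$ and $h$ over $B_1$ are $1/(d+2)$ and $2\bar g/(d+2)$. Substituting in \eqref{eq:M}, we find
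\[
\M_\eps u(0)=\frac{a\eps^2}{p+d}\big((p-2)g_*+1+2\bar g\big)+o(\eps^2)=\frac{a\,\C}{p+d}\,\eps^2+o(\eps^2).
\]
By Lemma \ref{lem:explicit}, $\C>0$. The function $u/(a\,\C)$ is as required.
\end{proof}

\section{Proof of Theorem \ref{thm:below}}\label{sec:below}

In this section $b=2-p>0$ is small, $q=2d$, and $x$ denotes a point of $\R^d$. Constants depend only on $d$ unless stated otherwise. We write $|A|$ for the Frobenius norm of a matrix, $\omega=x/|x|$, and $\|f\|_s=(\fint_{B_s}|f|^q)^{1/q}$.

Let $u$ be $p$-harmonic. Then $u\in C^1\cap W^{2,2}_{loc}$; see \cite{MW}. Set $\nu=\nabla u/|\nabla u|$ off the critical set and $\nu=0$ on it, and put $\Delta_\infty^Nu=\nu\cdot D^2u\,\nu$. Since $D^2u=0$ almost everywhere on the critical set,
\begin{equation}\label{eq:ae}
\Delta u=b\,\Delta_\infty^Nu\quad\text{almost everywhere}.
\end{equation}
If $b$ is small, then $u\in W^{2,q}_{loc}$; compare \cite{MRS}. Indeed, by the Calder\'on--Zygmund inequality, the operator $Tf=b\,\nu\cdot(D^2\Delta^{-1}f)\nu$ has norm at most $\frac12$ on $L^2(\R^d)$ and on $L^q(\R^d)$. For a cutoff $\zeta$, the function $f=\Delta(\zeta u)\in L^2$ satisfies $f-Tf\in L^2\cap L^\infty$. A Neumann series then shows that $f\in L^q$.

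\subsection{Decay of the quadratic part}

For a symmetric matrix $A\neq0$, let $G_A(x)=A^3x\cdot x/|Ax|^2$. This is $\Delta_\infty^N$ of the function $\frac12Ax\cdot x$.

\begin{lemma}\label{lem:positive}
There is $c_0>0$ such that every symmetric, trace-free $A\neq0$ satisfies
\[
I(A):=\fint_{\mathbb S^{d-1}}(A\omega\cdot\omega)\,G_A(\omega)\,dS\geq c_0|A|^2 .
\]
\end{lemma}

\begin{proof}
The matrix $A$ has eigenvalues of both signs, so $\ker A$ has codimension at least $2$. The function $G_A$ is bounded and $|\nabla G_A|\leq C|A|^2/|Ax|$, whence $G_A\in W^{1,1}_{loc}(\R^d)$. Since $A$ is trace-free, integration by parts gives
\[
\int_{\R^d}(Ax\cdot x)\,G_A\,e^{-|x|^2/2}\,dx=\int_{\R^d}Ax\cdot\nabla G_A\,e^{-|x|^2/2}\,dx .
\]
The left hand side is a positive multiple of $I(A)$. With $e=Ax/|Ax|$ we compute
\[
Ax\cdot\nabla G_A=2\big(|Ae|^2-(Ae\cdot e)^2\big).
\]
This is positive unless $e$ is an eigenvector of $A$, which happens only on a null set. So $I(A)>0$. Finally, $I$ is homogeneous of degree $2$ and continuous by dominated convergence, and the claim follows by compactness.
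\end{proof}

Fix a center $x_0$, and let $u_r(x)=r^{-2}u(x_0+rx)$. Let $A_r$ be the trace-free part of $\fint_{B_1}D^2u_r$, and set
\[
e_r=\|D^2u_r-A_r\|_1,\qquad m_r=|\nabla u_r(0)|=\frac{|\nabla u(x_0)|}{r}.
\]

\begin{lemma}\label{lem:decay}
There are $\tau,\eta,\kappa,b_0\in(0,\frac12)$ with the following property. If $0<b<b_0$ and $E>0$ satisfies
\[
|A_r|\leq E,\qquad e_r\leq\eta E,\qquad m_r\leq\eta E,
\]
then $|A_{\tau r}|\leq(1-\kappa b)E$ and $e_{\tau r}\leq\frac12\eta E$.
\end{lemma}

\begin{proof}
We may assume that $x_0=0$ and $r=E=1$. We choose $\tau$ first, then $\eta$ and $\kappa$, and finally $b_0$.

By \eqref{eq:ae}, $\|\Delta u\|_1\leq2b$. Write $u=v+w$ in $B_1$, where $w$ is the Newtonian potential of $\Delta u$ restricted to $B_1$. Then $\|D^2w\|_1\leq Cb$ and $v$ is harmonic. It follows that $|D^2v-D^2v(0)|\leq C\tau(\eta+b)$ in $B_\tau$. Since $D^2v(0)$ is trace-free,
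\[
e_\tau\leq2\|D^2u-D^2v(0)\|_\tau\leq C_2\tau\eta+C\tau^{-1/2}b .
\]
Fix $\tau$ with $C_2\tau\leq\frac14$; from now on $C$ may depend on $\tau$. Then $e_\tau\leq\eta/2$ once $b$ is small in terms of $\eta$.

To compare $A_\tau$ with $A_1$, let $\chi$ be the radial $C^{1,1}$ function supported in $\overline B_1$ with
\[
\Delta\chi=\frac{\mathbf 1_{B_\tau}}{|B_\tau|}-\frac{\mathbf 1_{B_1}}{|B_1|}.
\]
Its Hessian is a multiple of the identity in $B_\tau$, and $d|B_1|\,\chi'(s)=s^{1-d}-s$ for $\tau<s<1$. Taking the trace-free part of the identity $\int\Delta\chi\,D^2u=\int D^2\chi\,\Delta u$, and using \eqref{eq:ae}, we get
\begin{equation}\label{eq:flow}
A_\tau-A_1=-\frac{b}{|B_1|}\int_{B_1\setminus B_\tau}\frac{\omega\otimes\omega-\frac1d\,\mathrm{Id}}{|x|^d}\,\Delta_\infty^Nu\,dx .
\end{equation}
In particular $|A_\tau-A_1|\leq Cb$. This proves the lemma if $|A_1|\leq\frac12$.

Suppose that $A:=A_1$ satisfies $|A|>\frac12$. By Morrey's inequality, $|\nabla u-Ax|\leq m_1+Ce_1\leq C\eta$ in $B_1$. Hence $|\nu-Ax/|Ax||\leq C\sqrt\eta$ on the set where $|Ax|>\sqrt\eta$. The rest of $B_1$ lies in a slab and has measure at most $C\sqrt\eta$. Together with $e_1\leq\eta$, this gives
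\[
\int_{B_1}|\Delta_\infty^Nu-G_A|\,dx\leq C\sqrt\eta .
\]
By \eqref{eq:flow} and Lemma \ref{lem:positive},
\[
A:(A_\tau-A)\leq-b\,d\log(1/\tau)\,I(A)+Cb\sqrt\eta\leq-2\kappa b
\]
for suitably small $\eta$ and $\kappa$. Thus $|A_\tau|^2\leq1-4\kappa b+Cb^2\leq(1-\kappa b)^2$ for small $b$.
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Theorem \ref{thm:below}]
Let $x_0$ range over a compact subset of the domain. Fix $r_0>0$ and $E_0>0$ such that the hypotheses of Lemma \ref{lem:decay} hold with $r=r_0$ and $E=E_0$ for all these $x_0$. Constants may now depend on $r_0$ and $E_0$. Set $\alpha=\kappa b/\log(1/\tau)$, so that $1-\kappa b\leq\tau^\alpha$; we may assume $\alpha\leq\frac12$ and $\tau^\alpha\geq\frac12$. Put $r_j=\tau^jr_0$ and $E_j=\tau^{j\alpha}E_0$.

Let $J\leq\infty$ be the first index $j$ with $m_{r_j}>\eta E_j$. By Lemma \ref{lem:decay} and induction, $|A_{r_j}|\leq E_j$ and $e_{r_j}\leq\eta E_j$ for all finite $j\leq J$. With the convention $r_\infty=0$, it follows that
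\begin{equation}\label{eq:large}
\fint_{B_r(x_0)}|D^2u|\leq Cr^\alpha\quad\text{for }r_J<r\leq r_0 .
\end{equation}
If $\nabla u(x_0)=0$, then $J=\infty$, and we set $Q(x_0)=0$.

Otherwise $J<\infty$, and we set $Q(x_0)=D^2u(x_0)$. The $p$-harmonic function $w=u_{r_J}/E_J$ satisfies $\|D^2w\|_1\leq2$ and $|\nabla w(0)|\geq\eta$. By Morrey's inequality, $[\nabla w]_{C^{1/2}(B_1)}\leq C$. So $|\nabla w|\geq\eta/2$ on a ball $B_{2s}$ with $s=s(d)>0$, and there the coefficients of the equation $\Delta_p^Nw=0$ are bounded in $C^{1/2}$. Schauder's estimate, applied to $w$ minus its tangent plane at $0$, gives $\|D^2w\|_{C^{1/2}(B_s)}\leq C$. Hence $|Q(x_0)|\leq Cr_J^\alpha$, and for $r\leq sr_J$,
\[
|D^2u-Q(x_0)|\leq CE_J(r/r_J)^{1/2}\leq Cr^\alpha\quad\text{in }B_r(x_0).
\]

Combining this with \eqref{eq:large}, we obtain in both cases
\[
\fint_{B_r(x_0)}|D^2u-Q(x_0)|\leq Cr^\alpha\quad\text{for all }0<r\leq r_0,
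\]
uniformly in $x_0$. By Campanato's criterion, $u\in C^{2,\alpha}_{loc}$ and $D^2u=Q$. At a critical point $x_0$ we therefore have $u-u(x_0)=O(\eps^{2+\alpha})$ in $B_\eps(x_0)$, which implies \eqref{eq:amvp}. At all other points \eqref{eq:amvp} holds by \cite{MPR}.
\end{proof}

\section{Other mean value properties}\label{sec:var}

Ishiwata, Magnanini and Wadade \cite{IMW} introduced the variational mean $\M_\eps^Vu(x)$. It is the unique number $t$ with
\[
\int_{B_\eps(x)}j(u-t)\,dy=0,\qquad j(s)=|s|^{p-2}s .
\]
It is monotone in $u$ and commutes with adding constants. They showed that $\M^V_\eps u(x)=u(x)+o(\eps^2)$ at noncritical points of $p$-harmonic functions. By \cite{ACP}, this can fail at a critical point when $d\geq3$ and $p>2$ is close to $2$. Our example works for all $p>2$.

\begin{theorem}\label{thm:var}
Let $d\geq3$. For every $2<p<\infty$, the function $u$ of Theorem \ref{thm:main} satisfies
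\[
\lim_{\eps\to0}\frac{\M_\eps^Vu(0)-u(0)}{\eps^2}\in(0,\infty).
\]
For $2-\delta_d<p<2$, every $p$-harmonic function satisfies $\M^V_\eps u(x)=u(x)+o(\eps^2)$ at every point.
\end{theorem}

\begin{proof}
The second statement follows from Theorem \ref{thm:below}, since the variational mean lies between the minimum and the maximum over the ball.

For the first, we return to the notation of Section \ref{sec:main} and take $u$ as in \eqref{eq:blowup}. Put $t_\eps=\eps^{-2}\M_\eps^Vu(0)$. By symmetry, $\int_{B_1}j(U)=0$, so monotonicity gives $|t_\eps|\leq\sup|F_\eps|$. Since $j\in C^1(\R)$,
\[
0=\eps^{\lambda-2}\int_{B_1}\Big(j\big(U+\eps^{2-\lambda}(F_\eps-t_\eps)\big)-j(U)\Big)=(p-1)\int_{B_1}|U|^{p-2}(a\Phi-t_\eps)+o(1).
\]
Thus $t_\eps$ converges to a positive multiple of $\int_{B_1}|U|^{p-2}\Phi$.

The integrand is homogeneous of degree $k+2$, where $k=\lambda(p-2)$. So this integral is a positive multiple of the integral against the standard Gaussian measure on $\R^d$. Integrating first in $z$ and $r$, we see that it has the sign of
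\[
\int_0^{2\pi}|U(e^{i\theta})|^{p-2}\big(1+(k+2)g\big)\,d\theta .
\]
By \eqref{eq:circle} and Lemma \ref{lem:explicit}, both factors are increasing functions of $|\cos2\phi|$. By Chebyshev's integral inequality, the last integral is therefore at least
\[
\C_V\int_0^{2\pi}|U(e^{i\theta})|^{p-2}\,d\theta>0 .\qedhere
\]
\end{proof}

\appendix
\section{Explicit computations}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:explicit}]
Set
\[
m=2\gamma-2,\qquad D_0=-\gamma^2+10\gamma-12,\qquad D_4=\gamma^2-2\gamma+12 .
\]
Both $D_0$ and $D_4$ are positive for $2\leq\gamma\leq4$, and $D_0+D_4=8\gamma$. From $p-2=(\gamma^2-4)/(4-\gamma)$ we get
\[
P_0(m)=\frac{mD_0}{4-\gamma},\qquad P_4(m)=P_0(m)-16(p-1)=-\frac{mD_4}{4-\gamma}<0 .
\]
Define
\[
A_1=\frac{4-\gamma}{D_4},\qquad A_0=\frac{8\gamma(4-\gamma)^2}{D_0D_4}.
\]
By \eqref{eq:hodo}, $h=-\rho^m(A_1R+A_0)$. With $R_0=(\gamma^2+4)/2$, the difference $R-R_0$ is a multiple of $\cos4\phi$. Hence
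\begin{align*}
\rho^{2-m}\H h&=-P_0(m)(A_1R_0+A_0)-P_4(m)A_1(R-R_0)\\
&=-m\Big(\frac{R_0(D_0+D_4)+8\gamma(4-\gamma)}{D_4}-R\Big)=-m(4\gamma-R).
\end{align*}
Now \eqref{eq:L0} gives $L_0h=-2$.

The means of $R^{-1}$ and $R^{-2}$ with respect to $\phi$ are $1/(2\gamma)$ and $(\gamma^2+4)/(16\gamma^3)$. Since $|d\theta/d\phi|=4\gamma/R-1$, the mean of $R^{-1}$ with respect to $\theta$ is $(\gamma^2-2\gamma+4)/(4\gamma^2)$. Let
\[
N=\gamma D_0D_4=-\gamma^5+12\gamma^4-44\gamma^3+144\gamma^2-144\gamma>0 .
\]
Then
\[
g_*=-\frac{(4-\gamma)(-\gamma^3+10\gamma^2-20\gamma+32)}{N},\qquad
\bar g=-\frac{(4-\gamma)(-3\gamma^3+22\gamma^2-36\gamma+32)}{N}.
\]
It follows that
\begin{align*}
N\,\C&=-4\gamma^4+40\gamma^3-96\gamma^2+128\gamma-128\\
&=4(\gamma-2)\big(\gamma^2(4-\gamma)+4\gamma(\gamma-2)+16\big)>0 .
\end{align*}
Finally,
\[
\lambda(p-2)+2=\frac{\gamma^3-2\gamma^2+6\gamma-8}{(\gamma-1)(4-\gamma)},
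\]
and so, with $s=\gamma-2>0$,
\begin{align*}
(\gamma-1)N\,\C_V&=2\gamma^6-15\gamma^5+42\gamma^4-72\gamma^3+168\gamma^2-336\gamma+256\\
&=s^2\big(2s^4+9s^3+12s^2-16s+24\big).
\end{align*}
This is positive, because the quadratic $12s^2-16s+24$ has no real root.
\end{proof}

\end{document}
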